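\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Learn}{\textup{\texttt{Learn}}}
\newcommand{\Unlearn}{\textup{\texttt{Unlearn}}}
\newcommand{\aux}{\mathsf{aux}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

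\title{Tight Space Bounds for Proper and Improper Unlearning of Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learning--unlearning scheme fits a predictor to $n$ examples and later, when some of them are withdrawn, produces the predictor that it would have fit to the rest. In the ticketed model of Ghazi et al.\ (COLT 2023), the scheme keeps $C_s$ bits of central memory and gives each example a $C_t$-bit ticket, which is returned if that example is withdrawn. On realizable data, polylogarithmic space suffices for many concept classes, and it has been open whether it suffices for all of them. We show that it does not, and we determine the optimal space for halfspaces in dimension $\Theta(\log^3 n)$ up to polylogarithmic factors. If the predictor must be a halfspace, then one of $C_s$ and $C_t$ must be $\widetilde\Omega(n)$. If the predictor may be any function, then there is a smooth tradeoff $C_s\cdot C_t=\widetilde\Theta(n)$, and the upper bound extends to every finite class. The lower bounds apply to every learning rule that fits its data, even if the rule is randomized and unlearning is only approximate. For schemes that output halfspaces, we also prove a polynomial lower bound in dimension $14$.
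\end{abstract}

\section{Introduction}

Let $\cH$ be a class of functions from a finite domain $\cX$ to $\{\pm1\}$. A \emph{dataset} $S$ is a sequence of at most $n$ labeled examples $(x,\ell)\in\cX\times\{\pm1\}$, and it is \emph{realizable} if some $h\in\cH$ labels all of them correctly. For a set $I$ of positions, write $S_I$ for the examples in those positions and $S_{-I}$ for the sequence that remains after they are deleted. A \emph{ticketed learning--unlearning scheme} \cite{GKK23} supports two operations on realizable datasets:
\begin{enumerate}
\item $\Learn(S)$: Returns a predictor $g_S:\cX\to\{\pm1\}$ that labels all of $S$ correctly, a central state $\aux$ of $C_s$ bits, and a ticket $t_i$ of $C_t$ bits for each example.
\item $\Unlearn(I,S_I,\aux,(t_i)_{i\in I})$: Returns the predictor $g_{S_{-I}}$, without access to the surviving examples or their tickets.
\end{enumerate}
Setting $C_t=0$ gives the usual \emph{central} model of machine unlearning \cite{CY15}.

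A scheme is \emph{proper} if its predictors belong to $\cH$, as is required in \cite{GKK23}. An \emph{improper} scheme may use any predictors, provided that $g_S$ can be recovered from $\aux$. (This is automatic in the definition above, by taking $I=\varnothing$.) For our lower bounds, we also give the scheme free access to a shared random string $\rho$, which may be used in recovering $g_S$. We call such a scheme \emph{$(\eps,\delta)$-approximate}, in the spirit of \cite{GGVZ19}, if for all $S$ and $I$ and every set $E$ of predictors,
\begin{equation}\label{eq:approx}
\Pr_\rho[\Unlearn\text{ returns a predictor in }E]\le e^{\eps}\Pr_\rho[g_{S_{-I}}\in E]+\delta .
\end{equation}
Exact unlearning is the case $\eps=\delta=0$.

Ghazi, Kamath, Kumar, Manurangsi, Sekhari, and Zhang \cite{GKK23} call a scheme \emph{space-efficient} if $C_s$ and $C_t$ are both $\poly(\log n,\log|\cX|,\log|\cH|)$, and they ask when such schemes exist. They construct them for thresholds, parities, intersection-closed classes, and point functions. The last example shows how much tickets can help, since point functions have no space-efficient proper scheme in the central model. Their only lower bound with tickets says that the space cannot be bounded independently of $n$.

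Cherapanamjeri, Garg, Rajaraman, Sekhari, and Shetty \cite{CGR25} proved polynomial lower bounds, with and without tickets, for \emph{realizability testing}, and related that task to empirical risk minimization. There the initial dataset is arbitrary, and the scheme must say whether the surviving examples are realizable. The hard datasets are necessarily not realizable, since otherwise the answer is always yes. Radi\'c, Singhal, and Sanyal \cite{RSS26} proved lower bounds without tickets for specified learning rules, such as the rule that returns the leftmost positive point as a threshold. A different rule for the same class can be much easier to unlearn, as happens for thresholds. On the positive side, Lu, Sekhari, and Sridharan \cite{LSS25} obtained sublinear memory for linear classification under a relaxed definition of unlearning.

These results leave open whether \emph{every} class has a space-efficient ticketed scheme on realizable data. The difficulty in proving otherwise is that the scheme chooses its own learning rule. A hypothesis that fits $S$ also fits every $S_{-I}$, so no deletion ever makes the current predictor wrong. A lower bound has to show that every way of choosing among the correct predictors is expensive to maintain.

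In this paper, we show that this is the case for \emph{halfspaces}, the functions that label $x$ by $+1$ exactly when $\ip wx\ge b$. We also find the optimal space bounds, which turn out to differ for proper and improper schemes.

\paragraph{Our results.}
We start with an upper bound. If improper predictors are allowed, then every class admits a tradeoff between central memory and ticket size.

\begin{theorem}\label{thm:upper}
Let $\cH$ be any nonempty class on a domain of size at most $2^d$, where $d\ge1$, and let $b\in[n]$. There is a deterministic, exact, improper scheme for $\cH$ with
\[
C_s=O\left(\frac{dn}{b}\,(\log|\cH|+\log n)\right)
\qquad\text{and}\qquad
C_t=O\bigl(bd\,(d+\log n)\bigr).
\]
\end{theorem}

The halfspaces on $\{\pm1\}^d$ have $\log|\cH|=O(d^2)$. For $d=\polylog n$, the theorem therefore gives $C_s=\widetilde O(n/b)$ and $C_t=\widetilde O(b)$, where tildes hide factors of $\polylog n$. In particular, no party needs to hold more than $\widetilde O(\sqrt n)$ bits. Our main result is that this entire curve is optimal up to such factors.

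\begin{theorem}\label{thm:improper}
Fix $\eps\ge0$ and $0\le\delta<1/2$. For some $d=\Theta(\log^3 n)$, every $(\eps,\delta)$-approximate improper scheme for halfspaces on $\{\pm1\}^d$ satisfies $C_s\cdot(C_t+1)=\Omega(n)$.
\end{theorem}

For proper schemes, the same proof shows that there is no tradeoff to be had.

\begin{theorem}\label{thm:proper}
For the same $\eps$, $\delta$, and $d$, every $(\eps,\delta)$-approximate proper scheme for halfspaces on $\{\pm1\}^d$ satisfies $C_s+C_t\log^3n=\Omega(n)$.
\end{theorem}

Thus halfspaces have no space-efficient scheme. Up to polylogarithmic factors, a proper scheme can do no better than to store the whole dataset centrally or to copy it into every ticket. Both lower bounds follow from Theorem~\ref{thm:main}, which also shows that a large margin does not remove the obstacle. For every constant $\zeta>0$, they hold with $n^{1-\zeta}$ on the right-hand side for data that is separated by a \emph{constant} margin in dimension $O(\log n)$.

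Finally, one might hope for a proper scheme that uses $f(d)\cdot\polylog n$ bits for some rapidly growing function $f$. This is also impossible.

\begin{theorem}\label{thm:fixed}
Fix an integer $k\ge2$ and $0\le\delta<1/4$. There is a domain of $O(n)$ points in $\R^{8k-2}$ on which every $(0,\delta)$-approximate proper scheme for halfspaces satisfies $C_s+n^{1/(2k)}C_t=\Omega(\sqrt n)$. In particular, $\max\{C_s,C_t\}=\Omega(n^{1/4})$ in dimension $14$.
\end{theorem}

All of our bounds concern space only, and none restricts running time.

\section{Upper Bound for Improper Unlearning}\label{sec:upper}

\paragraph{Technical overview.}
We cut the domain into cells that each contain at most $b$ distinct data points, and fit a separate hypothesis in each cell. This resembles the sharding of Bourtoule et al.\ \cite{BCC21}, except that we partition the domain rather than the list of examples, so that the combined predictor fits every example. The partition depends on the data, so a deletion can force cells to merge. To prepare for this, we arrange the cells in a tree and let each ticket describe the cells next to its path from the root, as in the tree-based tickets of \cite{GKK23}.

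\medskip
Identify $\cX$ with a subset of $\{0,1\}^d$, and view $\{0,1\}^d$ as the leaves of a complete binary tree. Fix an ordering of $\cH$.

\begin{definition}
The \emph{content} of a node is the multiset of examples whose points lie below it, and its \emph{load} is the number of distinct points in its content. A node is \emph{heavy} if its load exceeds $b$, and \emph{light} otherwise. A \emph{cell} is a light node that is the root or has a heavy parent.
\end{definition}

Every leaf is light, and every descendant of a light node is light. Hence each point lies below exactly one cell. On input $S$, the operation $\Learn$ returns the following:
\begin{enumerate}
\item The predictor $g_S$. Below each cell $v$, it agrees with the first hypothesis $h_v\in\cH$ that fits the content of $v$. Such a hypothesis exists because $S$ is realizable.
\item The central state. It records the shape of the tree formed by the heavy nodes and the cells, together with $h_v$ and the load of each cell $v$.
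\item The tickets. The ticket of an example at point $x$ records the name and content of every cell whose parent is an ancestor of $x$. If the root is a cell, the ticket records the content of the root.
\end{enumerate}

\begin{claim}\label{clm:space}
The central state and the tickets have the sizes stated in Theorem~\ref{thm:upper}.
\end{claim}

\begin{proof}
There are at most $n/b$ heavy nodes at each of the depths $0,\dots,d-1$, and the number of cells is one more than the number of heavy nodes. So there are $O(dn/b)$ cells, and each contributes $O(\log|\cH|+\log n)$ bits to the central state.

A ticket describes at most $d+1$ cells, namely the one above $x$ and at most one sibling of the path to $x$ at each depth. The content of a cell is a list of at most $b$ points, each with a label and a multiplicity. It therefore takes $O(b(d+\log n))$ bits.
\end{proof}

\begin{claim}\label{clm:correct}
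The predictor $g_{S_{-I}}$ is determined by $S_I$, $\aux$, and $(t_i)_{i\in I}$.
\end{claim}

\begin{proof}
We use ``old'' to refer to $S$ and ``new'' to refer to $S_{-I}$. Call an old cell \emph{open} if it is described by one of the returned tickets. We can compute the new content of an open cell by removing the examples in $S_I$. Every old cell that loses an example is open, so the other old cells are unchanged. We therefore know the new load of every old cell and, by adding these loads, of every old heavy node.

Loads only decrease, so each new cell $v$ is either an old cell or an old heavy node. In particular, we can identify all of the new cells. It remains to find the hypothesis for each of them. If $v$ is an old cell that is not open, the stored hypothesis $h_v$ is still the right one. If $v$ is an open old cell, we recompute its hypothesis from its new content.

Suppose that $v$ is an old heavy node, and consider any old cell $c$ below it. The parent of $c$ used to be heavy. It is now light, because it is $v$ or a descendant of $v$. So some example below that parent was deleted, and the ticket of this example describes $c$. Thus every old cell below $v$ is open, and we know the new content of $v$.
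\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By construction, $g_S$ fits $S$ and can be recovered from $\aux$. Claim~\ref{clm:correct} supplies the operation $\Unlearn$, and Claim~\ref{clm:space} bounds the space.
\end{proof}

\section{Lower Bounds for Unlearning Halfspaces}\label{sec:lower}

In this section, we prove Theorems~\ref{thm:improper} and~\ref{thm:proper}. We show that the central state and a small number of tickets can be used to answer approximate membership queries about half of the dataset. Like any approximate membership structure \cite{CFG78}, they must then contain $\Omega(n)$ bits.

The dataset consists of many random negative examples and a small \emph{pool} of positive ones. Given a query point $x$, we delete part of the pool, in such a way that $x$ looks like one more sample from the distribution of the surviving positives. If $x$ is a fresh point, then any predictor of bounded complexity that fits these positives is likely to label $x$ positive as well. If $x$ is one of the negative examples, then the predictor must label it negative. The deletions depend on $x$, but a single pool serves almost every $x$.

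Using many different deletions from a small set of examples to read a much larger dataset is an idea from \cite{CGR25}. We choose the deletions by rejection sampling from a shared list, as in \cite{HJMR10}. The way in which the pool is fixed before $x$ is modeled on the reconstruction argument of Nisan and Wigderson \cite{NW94}. For memory lower bounds against improper learners in the different setting of continual learning, see \cite{CPP22}.

\subsection{The Hard Distribution}

\begin{definition}
A dataset on $\{\pm1\}^d$ has \emph{margin $\gamma$} if there are $w\in\{\pm1\}^d$ and $b\in\R$ such that $\ell\cdot(\ip wx-b)\ge\gamma d$ for each of its examples $(x,\ell)$.
\end{definition}

Let $0<\gamma\le1/100$ be a parameter, which may depend on $n$, and set
\[
d=\left\lceil\frac{4\ln n}{\gamma^2}\right\rceil,\qquad a=64\gamma^2,\qquad K=n^{1000\gamma}.
\]
Call a dataset on $\{\pm1\}^d$ \emph{valid} if it has at most $n$ examples and margin $\gamma$. Valid datasets are realizable by halfspaces, and they remain valid after deletions. We fix an $(\eps,\delta)$-approximate scheme with $\delta<1/2$, which only needs to be correct on valid datasets. We treat proper and improper schemes together through the following parameter.

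\begin{definition}
Let $\cG_\rho$ be the set of predictors that $\Learn$ returns on valid datasets when the random string is $\rho$. For an integer $L\ge1$, the scheme has \emph{capacity $L$} if every $\cG_\rho$ has VC dimension at most $L$.
\end{definition}

The only fact from learning theory that we need is the $\eps$-net theorem.

\begin{lemma}[\cite{HW87,BEHW89}]\label{lem:net}
For every $\eta\in(0,1)$, there is an integer $B\ge2/\eta$ with the following property. Let $\cG$ be a class of $\{\pm1\}$-valued functions on a finite set, with VC dimension at most $L$, where $L\ge1$. Draw $BL$ independent points from any distribution $\mu$ on that set. With probability at least $1-\eta$, every $g\in\cG$ that labels all of these points $+1$ satisfies $\Pr_{x\sim\mu}[g(x)=-1]\le\eta$.
\end{lemma}

Let $\Delta=1-2\delta$ and $\eta=\Delta e^{-\eps}/16$, and take $B$ from Lemma~\ref{lem:net}. Set
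\[
N=\lfloor n/2\rfloor\qquad\text{and}\qquad m=\lceil 2KBL\rceil ,
\]
where $L$ is the capacity of the scheme. We take $n$ large enough, in terms of $\eps$ and $\delta$ only, that $2/d+1/n\le\eta$ and $2/n\le\Delta/4$. Until the proof of Theorem~\ref{thm:main}, we also assume that $m\le n/2$.

For $x\in\R^d$, let $\sgn x\in\{\pm1\}^d$ be its vector of signs, and let $\Id$ be the $d\times d$ identity matrix. The dataset is generated as follows, independently of $\rho$:
\begin{enumerate}
\item Sample a center $u\sim\cN(0,a(1-a)\Id)$.
\item Given $u$, sample the pool $Y_1,\dots,Y_m$ independently from $\cN(u,(1-a)\Id)$.
\item Independently of the above, sample $X_1,\dots,X_N$ independently from $\cN(0,\Id)$.
\item Let $S$ consist of the examples $(\sgn X_i,-1)$ for $i\in[N]$, followed by the examples $(\sgn Y_j,+1)$ for $j\in[m]$.
\end{enumerate}

\begin{claim}\label{clm:valid}
The dataset $S$ is valid with probability at least $1-1/n$.
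\end{claim}

\begin{proof}
We use $w=\sgn u$ and $b=2\gamma d$. For each $i$, the quantity $\ip w{\sgn X_i}$ is a sum of $d$ independent uniform signs. By Hoeffding's inequality, it exceeds $\gamma d$ with probability at most $e^{-\gamma^2d/2}\le n^{-2}$.

For each $j$, a coordinate of $u$ and the same coordinate of $Y_j$ are centered and jointly Gaussian, with correlation $\sqrt{a/(1+a)}$. The product of their signs therefore has mean
\[
\frac2\pi\arcsin\sqrt{\frac a{1+a}}\ \ge\ \frac2\pi\cdot\frac{8\gamma}{\sqrt{1+a}}\ \ge\ 4\gamma .
\]
These products are independent across coordinates, so $\ip w{\sgn Y_j}<3\gamma d$ with probability at most $n^{-2}$. A union bound over the at most $n$ examples finishes the proof.
\end{proof}

\subsection{Answering Membership Queries by Unlearning}

Let $\xi_1,\dots,\xi_m$ be uniform in $[0,1]$, independent of each other and of everything else. Define the side information and the message
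\[
R=(\rho,\ u,\ Y_1,\dots,Y_m,\ \xi_1,\dots,\xi_m),\qquad M=(\aux,\ t_{N+1},\dots,t_{N+m}),
\]
where $\aux$ and the tickets come from $\Learn(S)$. If $S$ is not valid, we let $M$ be all zeros, and we let $\Unlearn$ return an arbitrary predictor on inputs for which it is undefined. The message $M$ has $C_s+mC_t$ bits, and $R$ is independent of $(X_1,\dots,X_N)$.

For $\theta\in\R^d$, write $\mu_\theta$ for the distribution $\cN(\theta,(1-a)\Id)$ and for its density. Given $M$, $R$, and a query $x\in\R^d$, we compute a bit $T(x)$ as follows:
\begin{enumerate}
\item Set $\theta=u+ax$.
\item \emph{Keep} the $j$th pool example if $\xi_j\le\mu_\theta(Y_j)/(K\mu_u(Y_j))$. Let $I$ be the set of positions in $S$ of the pool examples that are not kept.
\item Run $\Unlearn$ on the request $I$. Set $T(x)=1$ if the resulting predictor labels $\sgn x$ by $-1$, and $T(x)=0$ otherwise.
\end{enumerate}
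Only pool examples are deleted, so all inputs to $\Unlearn$ are available from $M$ and $R$. Moreover, $I$ does not depend on $\rho$. We first check that the test usually accepts the negative examples.

\begin{claim}\label{clm:member}
For every $i\in[N]$, we have $\Pr[T(X_i)=1]\ge1-\delta-1/n$.
\end{claim}

\begin{proof}
Condition on everything except $\rho$, and suppose that $S$ is valid. Then $S_{-I}$ is valid and contains $(\sgn X_i,-1)$, so $g_{S_{-I}}$ never labels $\sgn X_i$ by $+1$. By \eqref{eq:approx}, the predictor returned by $\Unlearn$ does so with probability at most $\delta$. Now apply Claim~\ref{clm:valid}.
\end{proof}

Next we consider a fresh query $X\sim\cN(0,\Id)$, independent of everything else. We need two facts about it. The first is that the kept examples are essentially independent samples from $\mu_\theta$. Let $Z_j=Y_j$ if the $j$th pool example is kept, and $Z_j=\bot$ otherwise. In the \emph{ideal experiment}, we instead generate the $Z_j$ independently from $\theta$, using fresh randomness: each is a sample from $\mu_\theta$ with probability $1/K$, and is $\bot$ otherwise.

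\begin{claim}\label{clm:ideal}
For the query $X$, the laws of $(\rho,u,X,X_1,\dots,X_N,Z_1,\dots,Z_m)$ in the real and ideal experiments are at total variation distance at most $2/d+1/n$.
\end{claim}

\begin{proof}
The variable $\|X\|^2$ has mean $d$ and variance $2d$, so $\|X\|^2\le2d$ except with probability $2/d$. Condition on $(\rho,u,X,X_1,\dots,X_N)$, and suppose that this bound holds. Since $d\le5\gamma^{-2}\ln n$, we have
\[
\sigma^2:=\frac{\|\theta-u\|^2}{1-a}\le3a^2d\le(250\gamma)^2\ln n .
\]
For $Y\sim\mu_\theta$, the variable $\ln(\mu_\theta(Y)/\mu_u(Y))$ is Gaussian with mean $\sigma^2/2$ and variance $\sigma^2$. Because $\gamma\le1/100$,
\[
\sigma^2/2+2\sigma\sqrt{\ln n}\le(31250\gamma^2+500\gamma)\ln n\le\ln K .
\]
The Gaussian tail bound now gives $\Pr_{Y\sim\mu_\theta}[\mu_\theta(Y)>K\mu_u(Y)]\le n^{-2}$.

Under our conditioning, the $Z_j$ are independent in both experiments. On $\R^d$, the real $Z_j$ has density $\min\{\mu_u,\mu_\theta/K\}$ and the ideal $Z_j$ has density $\mu_\theta/K$. In both cases the remaining mass is on $\bot$. Their total variation distance is thus
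\[
\int\max\{\mu_\theta(y)/K-\mu_u(y),\,0\}\,dy\ \le\ \Pr_{Y\sim\mu_\theta}[\mu_\theta(Y)>K\mu_u(Y)]\ \le\ n^{-2}.
\]
Summing over the $m\le n$ indices proves the claim.
\end{proof}

The second fact is that the query is itself distributed as a sample from $\mu_\theta$. This is the reason for our choice of variances.

\begin{claim}\label{clm:exchange}
In the ideal experiment, conditioned on $(\rho,\theta,X_1,\dots,X_N,Z_1,\dots,Z_m)$, the query $X$ has distribution $\mu_\theta$.
\end{claim}

\begin{proof}
The vectors $X$ and $\theta=u+aX$ are centered and jointly Gaussian. The covariance of $\theta$ is $(a(1-a)+a^2)\Id=a\Id$, and the cross-covariance of $X$ and $\theta$ is also $a\Id$. Hence $X-\theta$ is independent of $\theta$ and has covariance $(1-a)\Id$. The variables $\rho,X_1,\dots,X_N$ are independent of $(X,\theta)$, and the $Z_j$ are generated from $\theta$ and fresh randomness. So $X-\theta$ is independent of everything on which we condition.
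\end{proof}

\begin{claim}\label{clm:fresh}
For a fresh query $X$, we have $\Pr[T(X)=1]\le\delta+1/n+\Delta/4$.
\end{claim}

\begin{proof}
Let $S'$ consist of the $N$ negative examples, followed by $(\sgn Z_j,+1)$ for those $j$ with $Z_j\ne\bot$. In the real experiment, $S'=S_{-I}$. Let $F$ be the event that $S'$ is valid and $g_{S'}(\sgn X)=-1$. Condition on everything except $\rho$, and apply \eqref{eq:approx} whenever $S$ is valid. Together with Claims~\ref{clm:valid} and~\ref{clm:ideal}, this gives
\[
\Pr[T(X)=1]\ \le\ \frac1n+\delta+e^\eps\Pr_{\mathrm{real}}[F]\ \le\ \frac1n+\delta+e^\eps\Bigl(\Pr_{\mathrm{ideal}}[F]+\eta\Bigr).
\]
Since $4\eta e^\eps=\Delta/4$, it suffices to show that $\Pr_{\mathrm{ideal}}[F]\le3\eta$.

In the ideal experiment, the number of kept points is binomial with mean $m/K\ge2BL$. By Chebyshev's inequality, it is less than $BL$ with probability at most $4K/m\le2/B\le\eta$. Condition on $\rho$, on $\theta$, and on a set of at least $BL$ kept indices. The signs of the kept points are then independent samples from the law of $\sgn Y$ for $Y\sim\mu_\theta$. By Lemma~\ref{lem:net}, except with probability $\eta$, every $g\in\cG_\rho$ that labels all of them $+1$ satisfies
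\[
\Pr_{Y\sim\mu_\theta}[g(\sgn Y)=-1]\le\eta .
\]
Now condition also on the values of the $X_i$ and the $Z_j$, and suppose that this conclusion holds. If $S'$ is valid, then $g_{S'}$ is a fixed function in $\cG_\rho$ that labels all of the kept examples $+1$. By Claim~\ref{clm:exchange}, it labels $\sgn X$ by $-1$ with probability at most $\eta$. Adding the three error terms gives $3\eta$.
\end{proof}

\subsection{Completing the Proof}

\begin{claim}\label{clm:information}
We have $C_s+mC_t\ge N\Delta^2/2$.
\end{claim}

\begin{proof}
Fix $i\in[N]$. By Claims~\ref{clm:member} and~\ref{clm:fresh},
\[
\Pr[T(X_i)=1]-\Pr[T(X)=1]\ge\Delta-2/n-\Delta/4\ge\Delta/2 .
\]
The pair $((M,R),X)$ is distributed as the product of the marginals of $((M,R),X_i)$. So the joint law of $((M,R),X_i)$ is at total variation distance at least $\Delta/2$ from this product. By Pinsker's inequality, the mutual information $\MI(M,R;X_i)$ is at least $\Delta^2/2$ bits. The $X_i$ are independent of each other and of $R$, and so
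\[
C_s+mC_t\ \ge\ \MI(M;X_1,\dots,X_N\mid R)\ =\ \MI(M,R;X_1,\dots,X_N)\ \ge\ \sum_{i=1}^N\MI(M,R;X_i)\ \ge\ \frac{N\Delta^2}2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every $\eps\ge0$ and $0\le\delta<1/2$, there are constants $c>0$ and $n_0$ such that the following holds. Let $n\ge n_0$, let $0<\gamma\le1/100$, and let $d=\lceil4\gamma^{-2}\ln n\rceil$. Every $(\eps,\delta)$-approximate scheme of capacity $L$ for datasets on $\{\pm1\}^d$ with margin $\gamma$ satisfies
\[
C_s+n^{1000\gamma}\,L\,(C_t+1)\ \ge\ cn .
\]
\end{theorem}

\begin{proof}
We have $m\le3BKL$, and $B$ depends only on $\eps$ and $\delta$. If $m>n/2$, then $KL>n/(6B)$, which already gives the bound. Otherwise, the bound follows from Claim~\ref{clm:information}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:improper} and~\ref{thm:proper}]
Apply Theorem~\ref{thm:main} with $\gamma=1/(1000\ln n)$, so that $d=\Theta(\log^3n)$ and $n^{1000\gamma}=e$.

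In an improper scheme, the predictor is determined by $\aux$ and $\rho$, so $|\cG_\rho|\le2^{C_s}$. Also $C_s\ge1$, because no single predictor fits both of the datasets $((x,+1))$ and $((x,-1))$. We may therefore take $L=C_s$, which gives $C_s(C_t+1)=\Omega(n)$.

In a proper scheme, we may take $L=d+1$, since this bounds the VC dimension of halfspaces. This gives $C_s+(C_t+1)\log^3n=\Omega(n)$, and hence $C_s+C_t\log^3n=\Omega(n)$.
\end{proof}

\begin{remark}
For a constant $\zeta\in(0,1)$, taking $\gamma=\zeta/1000$ gives the constant-margin bounds stated in the introduction. Theorems~\ref{thm:improper} and~\ref{thm:proper} also hold in every larger dimension, by fixing the extra coordinates to $+1$ and restricting the predictors to the resulting subcube.
\end{remark}

\begin{remark}
The proof deletes at most $m$ examples. Thus Theorem~\ref{thm:proper} applies even to schemes that only accept requests of size $O(\log^3n)$. It also applies if $\Unlearn$ is given the old halfspace for free, since adding that halfspace to $\aux$ costs $O(d^2)$ bits.
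\end{remark}

\section{Lower Bound in Fixed Dimension}\label{sec:fixed}

The argument of Section~\ref{sec:lower} needs the dimension to grow with $n$. In this section, we prove Theorem~\ref{thm:fixed} by a different use of symmetry. We build many candidate halfspaces, each of which carries one random bit. The scheme is trained on a dataset that points to one candidate, and we then delete examples so that a second candidate plays exactly the same role as the first. Whichever halfspace the learner picks for the surviving data, it reveals the bit of one of the two candidates to someone who knows the other.

\subsection{The Hard Datasets}

Let $r=2k-1$ and $D=4r+2=8k-2$. We take $n$ sufficiently large, choose a prime $q$ with $\frac12(n/2)^{1/(2k)}\le q\le(n/2)^{1/(2k)}$, and note that $q\ge r$. Set
\[
N=q^k=\Theta(\sqrt n)\qquad\text{and}\qquad\xi=\frac1{8(3Nr+1)} .
\]

It is convenient to describe examples as linear constraints on a weight vector. Every dataset will start with the example $(0,-1)$. A halfspace that fits this example has $b>0$, so it can be written as $\ip wx\ge1$ for some $w\in\R^D$. Let $F(w)=\ip cw+c_0$ be an affine function with integer coefficients, and let $\kappa=\xi-c_0$, which is nonzero. By \emph{the constraint $F\le\xi$} we mean the example $(c/\kappa,-1)$ if $\kappa>0$, and the example $(c/\kappa,+1)$ if $\kappa<0$. In both cases, $F(w)<\xi$ implies that $w$ fits the example, and fitting the example implies $F(w)\le\xi$.

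Number the polynomials of degree less than $k$ over $\mathbb F_q$ by $\alpha\in[N]$. Let $\alpha_1,\dots,\alpha_r\in\{0,\dots,q-1\}$ be the values of polynomial number $\alpha$ at $r$ fixed distinct field elements. Two distinct polynomials agree in at most $k-1$ of these positions. Since $2(k-1)<r$,
\begin{equation}\label{eq:code}
\text{if }\omega\notin\{\alpha,\alpha'\},\text{ then }\omega_i\notin\{\alpha_i,\alpha'_i\}\text{ for some }i\in[r].
\end{equation}
From now on, all arithmetic is over the reals.

Write the coordinates of $w\in\R^D$ as $(p,v,(z_{i,j})_{i\in[r],j\in[4]})$. For a string $\beta\in\{0,1\}^N$, the \emph{candidates} are the vectors
\[
w^{\alpha}=\bigl(\alpha,\ \beta_\alpha,\ (\alpha_i^{\,j})_{i\in[r],j\in[4]}\bigr),\qquad\alpha\in[N].
\]
For $c,c'\in\{0,\dots,q-1\}$, let $P_{i,c,c'}(w)$ be the affine function obtained by expanding $(Z-c)^2(Z-c')^2$ and replacing $Z^j$ by $z_{i,j}$ for each $j\in[4]$. This is the standard way to expose an edge of a cyclic polytope \cite{Gal63}. The value $P_{i,c,c'}(w^\omega)$ is a nonnegative integer, and it is zero exactly when $\omega_i\in\{c,c'\}$. For $\alpha<\alpha'$, define
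\[
Q_{\alpha,\alpha'}(w)=\sum_{i=1}^rP_{i,\alpha_i,\alpha'_i}(w),\qquad
E_{\alpha,\alpha'}(w)=(\alpha'-\alpha)v-(\alpha'-p)\beta_\alpha-(p-\alpha)\beta_{\alpha'} .
\]
The dataset $S(\beta,\alpha)$ has three parts:
\begin{enumerate}
\item The example $(0,-1)$.
\item For every pair $\omega<\omega'$ in $[N]$, in a fixed order, the two constraints $\pm E_{\omega,\omega'}-3NQ_{\omega,\omega'}\le\xi$. This part does not depend on $\alpha$.
\item The \emph{pool}, which consists of the $rq$ constraints $P_{i,\alpha_i,c}\le\xi$, ordered by $i\in[r]$ and then by $c\in\{0,\dots,q-1\}$. This part does not depend on $\beta$.
\end{enumerate}
It has $1+N(N-1)+rq\le2N^2\le n$ examples. We let the domain be the set of all points that appear for some $\alpha$ and $\beta$. Each constraint in the second part depends on only two bits of $\beta$, so the domain has $O(n)$ points. For each halfspace on this domain that labels the origin $-1$, we fix one weight vector $w$ that represents it.

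\begin{claim}\label{clm:realizable}
Every dataset $S(\beta,\alpha)$ is realizable.
\end{claim}

\begin{proof}
We check that $F(w^\alpha)\le0$ for each of its constraints $F\le\xi$. For the pool, $F(w^\alpha)=0$. Now consider a pair $\omega<\omega'$. If $\alpha\in\{\omega,\omega'\}$, then both $E_{\omega,\omega'}$ and $Q_{\omega,\omega'}$ vanish at $w^\alpha$. Otherwise, $Q_{\omega,\omega'}(w^\alpha)\ge1$ by \eqref{eq:code}, while $|E_{\omega,\omega'}(w^\alpha)|\le3N$.
\end{proof}

\subsection{Recovering the Bits}

For $\alpha'\ne\alpha$, let $S(\beta,\alpha,\alpha')$ be the result of deleting from $S(\beta,\alpha)$ the whole pool except for the $r$ constraints $P_{i,\alpha_i,\alpha'_i}\le\xi$. Since $P_{i,c,c'}=P_{i,c',c}$, we have the equality of sequences
\begin{equation}\label{eq:symmetry}
S(\beta,\alpha,\alpha')=S(\beta,\alpha',\alpha).
\end{equation}
For a weight vector $w$, let $\lambda_{\alpha,\alpha'}(w)=(p-\alpha)/(\alpha'-\alpha)$. Note that $\lambda_{\alpha,\alpha'}(w)+\lambda_{\alpha',\alpha}(w)=1$.

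\begin{claim}\label{clm:decode}
Suppose that $w$ fits $S(\beta,\alpha,\alpha')$ and that $\lambda=\lambda_{\alpha,\alpha'}(w)\ge1/2$. Then $\beta_{\alpha'}$ is the integer nearest to $(v-(1-\lambda)\beta_\alpha)/\lambda$.
\end{claim}

\begin{proof}
Let $Q$ and $E$ be the two functions associated with the pair $\{\alpha,\alpha'\}$. The surviving pool constraints give $Q(w)\le r\xi$. The two constraints for this pair then give $|E(w)|\le(3Nr+1)\xi=1/8$. Dividing by $|\alpha'-\alpha|\ge1$, we obtain
\[
|v-(1-\lambda)\beta_\alpha-\lambda\beta_{\alpha'}|\le1/8 .
\]
Dividing by $\lambda$ leaves an error of at most $1/4$.
\end{proof}

Given $\alpha$, $\alpha'$, $\beta_\alpha$, and a predictor, we guess $\beta_{\alpha'}$ as follows. If the predictor is a halfspace that labels the origin $-1$, and its weight vector has $\lambda_{\alpha,\alpha'}\ge1/2$, we output the bit nearest to the quantity in Claim~\ref{clm:decode}. Otherwise, we output a random bit.

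\begin{claim}\label{clm:guess}
Let $\beta$ be uniformly random. There is an $\alpha\in[N]$ with the following property. If we train on $S(\beta,\alpha)$, unlearn down to $S(\beta,\alpha,\alpha')$, and guess from the resulting predictor, then the probability of guessing $\beta_{\alpha'}$ correctly, averaged over $\alpha'\ne\alpha$, is at least $3/4-\delta$.
\end{claim}

\begin{proof}
First suppose that we guess from the retrained predictor $g_{S(\beta,\alpha,\alpha')}$. Fix $\beta$, $\rho$, and an unordered pair $\{\alpha,\alpha'\}$. By \eqref{eq:symmetry}, the predictor is the same for the two orderings of the pair. At least one of the orderings has $\lambda\ge1/2$, and for that ordering the guess is correct by Claim~\ref{clm:decode}. For the other ordering, it is correct with probability at least $1/2$. The success probability, averaged over ordered pairs, is therefore at least $3/4$.

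By \eqref{eq:approx} with $\eps=0$, using the output of $\Unlearn$ instead lowers each success probability by at most $\delta$. We can now choose an $\alpha$ that does at least as well as the average.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Fix $\alpha$ from Claim~\ref{clm:guess}. Let $M$ consist of the bit $\beta_\alpha$, together with the central state and the $rq$ pool tickets produced by $\Learn(S(\beta,\alpha))$. The pool examples do not depend on $\beta$, so every guess in Claim~\ref{clm:guess} can be made from $M$ and $\rho$.

Let $\pi_{\alpha'}$ be the probability of guessing $\beta_{\alpha'}$ correctly, and let $H_2$ be the binary entropy function. The bits of $\beta$ are independent of each other and of $\rho$. By Fano's inequality and the concavity of $H_2$,
\[
1+C_s+rq\,C_t\ \ge\ \sum_{\alpha'\ne\alpha}\MI(M,\rho;\beta_{\alpha'})\ \ge\ \sum_{\alpha'\ne\alpha}\bigl(1-H_2(\pi_{\alpha'})\bigr)\ \ge\ (N-1)\bigl(1-H_2(3/4-\delta)\bigr).
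\]
Since $\delta<1/4$, the right-hand side is $\Omega(\sqrt n)$. As $rq=O(n^{1/(2k)})$, the theorem follows.
\end{proof}

\section{Open Questions}

\paragraph{Halfspaces in low dimension.}
Thresholds on a line have space-efficient proper schemes \cite{GKK23}, and halfspaces in $\R^{14}$ do not. We do not know at which dimension the change occurs, or whether the exponent $1/2$ in Theorem~\ref{thm:fixed} can be raised. The proof of that theorem reads the weights of the predictor, so it also leaves open whether improper schemes can achieve polylogarithmic space in every fixed dimension.

\paragraph{A characterization.}
It would be interesting to find a combinatorial parameter of $\cH$ that determines, up to polynomial factors, the space needed for ticketed unlearning on realizable data. Theorem~\ref{thm:fixed} shows that neither the VC dimension nor $\log|\cH|$ can play this role. Theorems~\ref{thm:upper} and~\ref{thm:proper} show that any parameter that is accurate up to polylogarithmic factors must distinguish proper from improper schemes.

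\begin{thebibliography}{BEHW89}

\bibitem[BCC$^+$21]{BCC21}
L.~Bourtoule, V.~Chandrasekaran, C.~A. Choquette-Choo, H.~Jia, A.~Travers, B.~Zhang, D.~Lie, and N.~Papernot.
Machine unlearning.
In \emph{IEEE Symposium on Security and Privacy}, 2021.

\bibitem[BEHW89]{BEHW89}
A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth.
Learnability and the Vapnik--Chervonenkis dimension.
\emph{Journal of the ACM}, 36(4):929--965, 1989.

\bibitem[CFG$^+$78]{CFG78}
L.~Carter, R.~Floyd, J.~Gill, G.~Markowsky, and M.~Wegman.
Exact and approximate membership testers.
In \emph{STOC}, 1978.

\bibitem[CGR$^+$25]{CGR25}
Y.~Cherapanamjeri, S.~Garg, N.~Rajaraman, A.~Sekhari, and A.~Shetty.
The space complexity of learning-unlearning algorithms.
In \emph{COLT}, PMLR 291:1185--1193, 2025.

\bibitem[CPP22]{CPP22}
X.~Chen, C.~Papadimitriou, and B.~Peng.
Memory bounds for continual learning.
In \emph{FOCS}, 2022. arXiv:2204.10830.

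\bibitem[CY15]{CY15}
Y.~Cao and J.~Yang.
Towards making systems forget with machine unlearning.
In \emph{IEEE Symposium on Security and Privacy}, 2015.

\bibitem[Gal63]{Gal63}
D.~Gale.
Neighborly and cyclic polytopes.
In \emph{Convexity}, Proceedings of Symposia in Pure Mathematics 7, pages 225--232, 1963.

\bibitem[GGVZ19]{GGVZ19}
A.~Ginart, M.~Guan, G.~Valiant, and J.~Zou.
Making AI forget you: Data deletion in machine learning.
In \emph{NeurIPS}, 2019.

\bibitem[GKK$^+$23]{GKK23}
B.~Ghazi, P.~Kamath, R.~Kumar, P.~Manurangsi, A.~Sekhari, and C.~Zhang.
Ticketed learning--unlearning schemes.
In \emph{COLT}, PMLR 195:5110--5139, 2023. arXiv:2306.15744.

\bibitem[HJMR10]{HJMR10}
P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan.
The communication complexity of correlation.
\emph{IEEE Transactions on Information Theory}, 56(1):438--449, 2010.

\bibitem[HW87]{HW87}
D.~Haussler and E.~Welzl.
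$\eps$-nets and simplex range queries.
\emph{Discrete \& Computational Geometry}, 2:127--151, 1987.

\bibitem[LSS25]{LSS25}
L.~Lu, A.~Sekhari, and K.~Sridharan.
System-aware unlearning algorithms: Use lesser, forget faster.
arXiv:2506.06073, 2025.

\bibitem[NW94]{NW94}
N.~Nisan and A.~Wigderson.
Hardness vs randomness.
\emph{Journal of Computer and System Sciences}, 49(2):149--167, 1994.

\bibitem[RSS26]{RSS26}
L.~Radi\'c, V.~Singhal, and A.~Sanyal.
Why forget-only unlearning needs memorization.
arXiv:2610.10519, 2026.

\end{thebibliography}

\end{document}
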